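\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\DD}{\mathbb{D}_{2k}^{\z}}
\newcommand{\EE}{\mathbb{E}_{2k}^{\z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ol}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\title{Polar harmonic Maass forms via Eichler integrals of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

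\begin{document}

\begin{abstract}
Bringmann, Jenkins, and Kane used Fay's theory of the resolvent kernel to show that certain Poincar\'e series span the polar harmonic cusp forms of negative weight, and to find their images under the $\xi$-operator and the Bol operator. We give a short proof by elementary complex analysis. The seed of each series is an Eichler integral from $z$ to $\ol z$ of a rational function, and the two operators evaluate that function at the two endpoints. The same formula reduces their elliptic duality to the residue theorem on the Riemann sphere. We also make two necessary corrections to the original statements.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Polar harmonic Maass forms are modular solutions of the hyperbolic Laplace equation which may have singularities of finite order in the upper half-plane $\HH$. In negative weight, two differential operators send them to meromorphic modular forms. Bringmann, Jenkins, and Kane \cite{BJK} described both maps by means of Poincar\'e series. The aim of this paper is a short and self-contained proof of their theorem.

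Fix an integer $k\geq2$, and put $h:=2k-2$ and $\Gamma:=\operatorname{SL}_2(\Z)$. We write $z=x+iy$, and for $\z\in\HH$ we set $v:=\im(\z)$ and $X_\z(z):=\frac{z-\z}{z-\ol\z}$. The two operators are
\[
\xi(F)=\xi_{2-2k}(F):=2iy^{-h}\,\ol{\frac{\partial F}{\partial\ol z}},
\qquad
\cD(F)=D^{2k-1}(F):=\frac1{(2\pi i)^{h+1}}\frac{\partial^{h+1}F}{\partial z^{h+1}}.
\]
For $n\in\Z$, let
\[
B_n(t):=\int_t^1(1-u)^hu^{-n-1}du,
\]
which is the incomplete beta function $\beta(1-t;2k-1,-n)$. The \emph{seeds}
\[
\psi_n^\z(z):=(z-\ol\z)^{-2k}X_\z^n(z),\qquad
\varphi_n^\z(z):=(z-\ol\z)^hX_\z^n(z)\,B_n\!\left(|X_\z(z)|^2\right)
\]
give rise to the Poincar\'e series
\begin{equation}\label{eqn:series}
\Psi_n^\z:=\sum_{M\in\Gamma}\psi_n^\z\big|_{2k}M,\qquad
\PP_n^\z:=\sum_{M\in\Gamma}\varphi_n^\z\big|_{2-2k}M.
\end{equation}
They go back to Petersson \cite{Pe} and Fay \cite{Fay}, and are called $\Psi_{2k,n}^\z$ and $\PP_{2-2k,n}^\z$ in \cite{BJK}.

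Let $\sH_{2-2k}$ be the space of polar harmonic Maass forms of weight $2-2k$ that are bounded at $i\infty$, and let $\sH_{2-2k}^\z$ consist of those with no singularities outside $\Gamma\z$. Write $V_-$, $V_0$, and $V_+$ for the spans of the $\PP_n^\z$ with $n<0$, $0\leq n\leq h$, and $n>h$, respectively.

In weight $2k$, let $S_{2k}$ be the space of cusp forms. A meromorphic modular form has an \emph{elliptic expansion} $\sum_nc(n)\psi_n^\z$ around $\z$, and the terms with $n<0$ are its \emph{principal part}. Consider the forms that vanish at $i\infty$, have no poles outside $\Gamma\z$, and are orthogonal to $S_{2k}$. Those whose principal part involves only $n\leq-2k$ make up the space $\DD$, and those whose principal part involves only $-2k<n<0$ make up $\EE$.

\begin{theorem}\label{thm:main}
Let $k\geq2$. In {\rm(2)} and {\rm(3)}, fix $\z\in\HH$ and take kernels and preimages inside $\sH_{2-2k}^\z$.
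\begin{enumerate}
\item The functions $\PP_n^\z$ with $\z\in\HH$ and $n\in\Z$ span $\sH_{2-2k}$. For fixed $\z$ they span $\sH_{2-2k}^\z$.
\item We have
\begin{align*}
\xi^{-1}(S_{2k})&=V_-,&\cD^{-1}(\DD)&=V_-\oplus\ker\cD,\\
\cD^{-1}(S_{2k})&=V_+,&\xi^{-1}(\DD)&=V_+\oplus\ker\xi.
\end{align*}
\item We have $\xi^{-1}(\EE)=V_0\oplus\ker\xi$ and $\cD^{-1}(\EE)=V_0\oplus\ker\cD$.
\item For all $n\in\Z$ and $\z\in\HH$,
\[
\xi\left(\PP_n^\z\right)=(4v)^{2k-1}\Psi_{-n-1}^\z,\qquad
\cD\left(\PP_n^\z\right)=(2k-2)!\left(-\frac v\pi\right)^{2k-1}\Psi_{n+1-2k}^\z.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Parts (1) and (4) are those of \cite[Theorem 1.1]{BJK}. Parts (2) and (3) are stated there as equivalences, which amount to
\[
\xi^{-1}(S_{2k})=\cD^{-1}(\DD),\qquad
\cD^{-1}(S_{2k})=\xi^{-1}(\DD),\qquad
\xi^{-1}(\EE)=\cD^{-1}(\EE).
\]
This is our statement with the kernels left out, and read literally it is false. For example, take $k=4$, $\z=i$, and $F=1/E_6$, with $E_6$ the weight $6$ Eisenstein series. Then $\xi(F)=0$ lies in both $\mathbb D_8^i$ and $\mathbb E_8^i$. However, $\cD(F)$ has a pole of order $8$, so it lies in neither $S_8$ nor $\mathbb E_8^i$. In fact neither kernel is ever zero, because $V_\pm$ are infinite-dimensional and $S_{2k}$ is not. Theorem \ref{thm:main} determines all six preimages exactly. In particular, the implications $\xi(F)\in S_{2k}\Rightarrow\cD(F)\in\DD$ and $\cD(F)\in S_{2k}\Rightarrow\xi(F)\in\DD$ hold as printed.

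\item The proof in \cite{BJK}, which the survey \cite{BKsurvey} also follows, is the only earlier proof known to us. It uses hypergeometric identities to match \eqref{eqn:series} with derivatives of the resolvent kernel, applies Theorems 1.1 and 2.1 of \cite{Fay}, and passes to a limit in the spectral parameter. We need none of these steps. Part (4) follows from the fundamental theorem of calculus and the identity
\begin{equation}\label{eqn:key}
\varphi_n^\z(z)=(2iv)^{2k-1}\int_z^{\ol z}(\tau-z)^{2k-2}\,\psi_{n+1-2k}^\z(\tau)\,d\tau,
\end{equation}
which holds for all $n$ at once. Part (1) follows from a first-order differential equation for averages over circles.

\item Several ingredients are not new. Eichler integrals originate in \cite{Ei}, and Mellit \cite{Me} and Brown and Fonseca \cite{BrFo} use Eichler integrals of meromorphic modular forms to describe higher Green's functions. Differentiating seeds is the usual method for parabolic Poincar\'e series \cite{BOR}. The expansion in Lemma \ref{lem:modes} is known \cite{Fay,BK0,BCD}, as is the action of $\xi$ on its terms. That a form without singularities vanishes is usually deduced from the pairing of Bruinier and Funke \cite{BF}, as in \cite{BKvP}. We use a mean value argument instead, which is an easy case of uniqueness for the weighted Dirichlet problem of Olofsson and Wittsten \cite{OW}. Lemma \ref{lem:orth} is due to Petersson \cite[Satz 8]{Pe}. We include proofs of all these lemmas.
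\end{enumerate}
\end{remarks}

Identity \eqref{eqn:key} also gives the second result of \cite{BJK}. For $n<0$, put $\cC_n:=B_n(0)=\frac{(-n-1)!\,h!}{(h-n)!}$. Now let $m,n\in\N_0$ and $\z_1,\z_2\in\HH$, with imaginary parts $v_1,v_2$. Denote by $c_{2k,\z_2}^{\z_1}(-n-1,m)$ the coefficient of $\psi_m^{\z_2}$ in the expansion of $\Psi_{-n-1}^{\z_1}$ around $\z_2$. Denote by $c_{2-2k,\z_1}^{\z_2,+}(-m-1,n)$ the coefficient of $(z-\ol{\z_1})^hX_{\z_1}^n$ in the expansion of $\cC_{-m-1}^{-1}\PP_{-m-1}^{\z_2}$ around $\z_1$, that is, the number $b_n$ of Lemma \ref{lem:modes}.

\begin{theorem}\label{thm:duality}
With this notation,
\[
\frac1{v_1}\,c_{2-2k,\z_1}^{\z_2,+}(-m-1,n)=-\frac1{v_2}\,c_{2k,\z_2}^{\z_1}(-n-1,m).
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The factors $1/v_1$ and $1/v_2$ are missing from \cite[Theorem 1.2]{BJK}. They arise because $(z-\ol\z)^{-2}X_\z^{-1}$ has residue $1/(2iv)$ at $\z$; compare \cite[Proposition 6.1]{BK0}. They cannot be dropped, since $c_{2k,\z_2}^{\z_1}(-1,0)=(2iv_2)^{2k}\Psi_{-1}^{\z_1}(\z_2)$ is nonzero when $\z_1$ is not an elliptic fixed point and $\z_2\neq\z_1$ is close to it.
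\item Following Guerzhoy \cite{Gu}, the proof in \cite{BJK} applies Stokes' theorem to a regularized inner product. We show that the duality already holds for each term of \eqref{eqn:series}.
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} collects definitions. In Section \ref{sec:local} we prove \eqref{eqn:key} and study harmonic functions without assuming modularity. Theorem \ref{thm:main} is proved in Section \ref{sec:Poincare}, and Theorem \ref{thm:duality} in Section \ref{sec:duality}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}
For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, put $F|_\kappa M(z):=(cz+d)^{-\kappa}F(Mz)$. We omit the weight when it is clear. For smooth $F$ one has the classical rules
\begin{equation}\label{eqn:intertwine}
\xi(F|_{2-2k}M)=\xi(F)|_{2k}M,\qquad \cD(F|_{2-2k}M)=\cD(F)|_{2k}M,
\end{equation}
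the second of which is Bol's identity (see \cite{BF,BOR}). The weight $2-2k$ Laplacian factors as $-\xi_{2k}\circ\xi$, where $\xi_{2k}(g):=2iy^{2k}\ol{\partial g/\partial\ol z}$. Hence a real analytic function $F$ is \emph{harmonic} exactly when $\xi(F)$ is holomorphic.

\begin{definition}
The space $\sH_{2-2k}$ consists of the functions $F$ with the following properties.
\begin{enumerate}
\item Outside a discrete subset of $\HH$, the function $F$ is real analytic and harmonic.
\item We have $F|_{2-2k}M=F$ for all $M\in\Gamma$.
\item Near each $\z\in\HH$, we have $F(z)=O(|z-\z|^{-N})$ for some $N\in\N_0$.
\item The function $F$ is bounded for large $y$.
\end{enumerate}
\end{definition}

We identify functions that agree outside a discrete set, and call a function \emph{regular} at $\z$ if it extends real analytically to $\z$.

Let $\HH_\varepsilon$ be $\HH$ with the discs $|X_w|\leq\varepsilon$, $w\in\Gamma\z$, removed. If $f$ is a meromorphic modular form of weight $2k$ with poles only in $\Gamma\z$, and $g\in S_{2k}$, then orthogonality refers to Petersson's regularized inner product
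\[
\langle f,g\rangle:=\lim_{\varepsilon\to0}\int_{\Gamma\backslash\HH_\varepsilon}f(z)\ol{g(z)}\,y^{2k-2}dx\,dy.
\]

\subsection{Transformation laws}
When $\z$ is fixed, we drop it from the notation and write $X=X_\z(z)=re^{i\theta}$. Then
\begin{equation}\label{eqn:X}
\frac{dX}{dz}=\frac{2iv}{(z-\ol\z)^2},\qquad
1-r^2=\frac{4vy}{|z-\ol\z|^2},\qquad
X(\ol z)=\frac1{\ol{X(z)}}.
\end{equation}
Put $j=j_M:=c\z+d$. The formula $Mz-Mw=\frac{z-w}{(cz+d)(cw+d)}$ gives $X_{M\z}(Mz)=(\ol j/j)X_\z(z)$, and so
\begin{equation}\label{eqn:move}
\psi_n^\z\big|M^{-1}=j^n\,\ol j^{\,-2k-n}\,\psi_n^{M\z},\qquad
\varphi_n^\z\big|M^{-1}=j^n\,\ol j^{\,h-n}\,\varphi_n^{M\z}.
\end{equation}
Let $2\omega$ be the order of the stabilizer $\Gamma_\z$. An element of $\Gamma_\z$ has $|j|=1$ and multiplies $X$ by $j^{-2}$. Thus $M\mapsto j_M^2$ is a character of $\Gamma_\z$ of order $\omega$.

\section{Eichler integrals and elliptic expansions}\label{sec:local}

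We first treat the seeds. The path in \eqref{eqn:key} is the arc on the Riemann sphere given by $X(\tau)=X(z)/u$, where $u$ decreases from $1$ to $r^2$. By \eqref{eqn:X} it runs from $z$ to $\ol z$. It avoids $\z$ and $\ol\z$ and varies continuously with $z\in\HH\setminus\{\z\}$.

\begin{lemma}\label{lem:seed}
For every $n\in\Z$, identity \eqref{eqn:key} holds, and
\[
\xi(\varphi_n)=(4v)^{h+1}\psi_{-n-1},\qquad
\cD(\varphi_n)=-h!\left(\frac v\pi\right)^{h+1}\psi_{n-h-1}.
\]
\end{lemma}

\begin{proof}
Write $\psi:=\psi_{n-h-1}$, and substitute $u=X(z)/X(\tau)$ in the integral $B_n(r^2)$. We have
\[
1-u=\frac{2iv\,(\tau-z)}{(z-\ol\z)(\tau-\z)},\qquad
\frac{du}u=-\frac{2iv\,d\tau}{(\tau-\z)(\tau-\ol\z)}.
\]
Therefore $(z-\ol\z)^hX^n(z)(1-u)^hu^{-n-1}du=-(2iv)^{h+1}(\tau-z)^h\psi(\tau)\,d\tau$, which is \eqref{eqn:key}.

This differential is holomorphic on the sphere away from $\z$ and $\ol\z$. For $z$ near a point $z_0\neq\z$, Cauchy's theorem thus lets us write $\int_z^{\ol z}=\int_z^{z_0}+\int_{z_0}^{\ol{z_0}}+\int_{\ol{z_0}}^{\ol z}$. The first two integrals are holomorphic in $z$. The last two are polynomials in $z$ of degree at most $h$ with antiholomorphic coefficients. Since $h$ is even, we obtain
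\[
\frac{\partial\varphi_n}{\partial\ol z}=(2iv)^{h+1}(2iy)^h\,\psi(\ol z),\qquad
\frac{\partial^{h+1}\varphi_n}{\partial z^{h+1}}=-h!\,(2iv)^{h+1}\psi(z).
\]
Both formulas follow, because $\ol{\psi(\ol z)}=\psi_{-n-1}(z)$ by \eqref{eqn:X}.
\end{proof}

For $n<0$, writing $\int_{r^2}^1=\int_0^1-\int_0^{r^2}$ in the definition of $B_n$ gives
\begin{equation}\label{eqn:negative}
\varphi_n=\cC_n(z-\ol\z)^hX^n-(z-\ol\z)^h\,\ol X^{\,|n|}\int_0^1\left(1-sX\ol X\right)^hs^{|n|-1}ds.
\end{equation}
The second term is regular at $\z$.

We next compute the elliptic expansion of a harmonic function, one Fourier coefficient at a time.

\begin{lemma}\label{lem:modes}
Let $F=(z-\ol\z)^hf(X)$ be harmonic for $0<r<R$, and write the Laurent expansion of the holomorphic function $\xi(F)$ as $(4v)^{h+1}\sum_{n\in\Z}\ol{a_n}\,\psi_{-n-1}$. Then there are constants $b_n$ with
\[
f_n(r):=\frac1{2\pi}\int_0^{2\pi}f\!\left(re^{i\theta}\right)e^{-in\theta}d\theta
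=r^n\left(a_nB_n\!\left(r^2\right)+b_n\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:X}, we have $\xi(F)=-(4v)^{h+1}(z-\ol\z)^{-2k}(1-r^2)^{-h}\,\ol{\partial f/\partial\ol X}$. Hence
\[
\left(r\frac\partial{\partial r}+i\frac\partial{\partial\theta}\right)f
=2\ol X\frac{\partial f}{\partial\ol X}
=-2\left(1-r^2\right)^h\sum_{n\in\Z}a_nr^{-n}e^{in\theta}.
\]
Comparing Fourier coefficients gives $(r^{-n}f_n)'=-2a_n(1-r^2)^hr^{-2n-1}$, which is the derivative of $a_nB_n(r^2)$.
\end{proof}

Letting $r\to0$ and $r\to1$ yields the two facts needed for Theorem \ref{thm:main} (1).

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let $F$ be harmonic and $O(r^{-N})$ in a punctured neighborhood of $\z$, where $N\in\N_0$. Then $F-\Phi$ is regular at $\z$ for some finite linear combination $\Phi$ of the $\varphi_n$. If $N=0$, then $F$ itself is regular at $\z$.
\item If $F$ is harmonic and $O(y^{k-1})$ on all of $\HH$, then $F=0$.
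\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $r\to0$, we have $r^nB_n(r^2)\sim r^{-n}/n$ for $n>0$ and $B_0(r^2)\sim-2\log r$. Since $f_n(r)=O(r^{-N})$, Lemma \ref{lem:modes} forces $a_n=0$ for $n>N$, and also $a_0=0$ if $N=0$. Put $G:=F-\sum_{n=0}^Na_n\varphi_n$. Then $G=O(r^{-N})$, and $g:=\xi(G)$ is holomorphic at $\z$ by Lemma \ref{lem:seed}. The function
\[
g^*(z):=(-2i)^{-h-1}\int_{\ol\z}^{\ol z}(\tau-z)^h\,\ol{g(\ol\tau)}\,d\tau
\]
is regular at $\z$ and satisfies $\xi(g^*)=g$. So $G-g^*$ is meromorphic near $\z$, with a pole of order at most $N$. By \eqref{eqn:negative}, subtracting a combination of the $\varphi_n$ with $-N\leq n<0$ makes it regular. If $N=0$, then no seed has been subtracted.

(2) Fix any $\z\in\HH$ and apply Lemma \ref{lem:modes} with $R=1$. As $\xi(F)$ has no pole, $a_0=0$. Thus $f_0(r)$ is constant, equal to $f(0)$. On the other hand, $f\ll y^{k-1}|z-\ol\z|^{-h}\ll(1-r^2)^{k-1}$ by \eqref{eqn:X}. Letting $r\to1$ gives $f(0)=0$, that is, $F(\z)=0$.
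\end{proof}

\section{Poincar\'e series and the proof of Theorem \ref{thm:main}}\label{sec:Poincare}

We begin with the standard estimates for the series \eqref{eqn:series}.

\begin{lemma}\label{lem:series}
Fix $n\in\Z$ and $\z\in\HH$.
\begin{enumerate}
\item As $y\to\infty$, we have $\Psi_n=O(y^{1-2k})$ and $\PP_n=O(1)$.
\item Near any point of $\HH$, and after omitting finitely many terms, both series converge absolutely and uniformly as series of holomorphic functions of the independent variables $z$ and $\ol z$. In particular, they are real analytic outside $\Gamma\z$ and may be differentiated termwise.
\item If $n\equiv k-1\pmod\omega$, then $\PP_n-2\omega\varphi_n$ is regular at $\z$, and otherwise $\PP_n=0$. If $n\equiv-k\pmod\omega$, then $\Psi_n-2\omega\psi_n$ is regular at $\z$, and otherwise $\Psi_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $M\in\Gamma$, put $w:=M\z$, so that $\im(w)=v|j_M|^{-2}$. Set
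\[
A_M(z):=|j_M|^{-2k}|z-\ol w|^{-2k},\qquad
t_M:=1-|X_w(z)|^2=\frac{2i\im(w)\,(\ol z-z)}{(z-\ol w)(\ol z-w)}.
\]
Matrices with the same bottom row give points $w$ that differ by integers. So for $y\geq1$,
\[
\sum_{M\in\Gamma}A_M(z)\ll\sum_{\gcd(c,d)=1}|c\z+d|^{-2k}\sum_{\ell\in\Z}\left(\ell^2+y^2\right)^{-k}\ll y^{1-2k}.
\]
The function $B_n(1-t)$ is holomorphic for $|t|<1$ and vanishes to order $h+1$ at $t=0$. Hence, if $t_M\leq\frac12$, the two terms in \eqref{eqn:move} are $O(A_M(z))$ and $O(y^{2k-1}A_M(z))$, respectively. For large $y$ this applies to every $M$, since $t_M\leq4\im(w)/y$ and $\im(w)$ is bounded.

(2) Let $z$ and $\ol z$ vary independently in a compact disc in $\HH$ and in its mirror image. Then $|z-\ol w|\asymp|\ol z-w|\asymp|i-\ol w|$ uniformly in $w$, so $t_M\ll A_M(i)^{1/k}$. For all but finitely many $M$ we thus have $|t_M|\leq\frac12$ throughout, and in particular $|X_w(z)|^2\geq\frac12$. Both terms in \eqref{eqn:move} are then $O(A_M(i))$, which is summable.

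(3) By \eqref{eqn:move}, for $M\in\Gamma_\z$ we have $\varphi_n|M^{-1}=j^{2(n+1-k)}\varphi_n$ and $\psi_n|M^{-1}=j^{2(n+k)}\psi_n$. If the character that appears is nontrivial, then the sum over each coset of $\Gamma_\z$ vanishes. If it is trivial, then $\Gamma_\z$ contributes $2\omega$ times the seed, and the sum of the other terms is regular at $\z$ by (2).
\end{proof}

The next lemma is needed only for parts (2) and (3) of Theorem \ref{thm:main}.

\begin{lemma}[Petersson]\label{lem:orth}
If $n<0$, then $\langle\Psi_n,g\rangle=0$ for all $g\in S_{2k}$.
\end{lemma}

\begin{proof}
Write $g=(z-\ol\z)^{-2k}\gamma(X)$ with $\gamma$ holomorphic in the unit disc. Unfolding and \eqref{eqn:X} turn the integral over $\Gamma\backslash\HH_\varepsilon$ into a constant multiple of
\[
\int_{X(\HH_\varepsilon)}X^n\,\ol{\gamma(X)}\left(1-r^2\right)^{2k-2}r\,dr\,d\theta.
\]
Since $y^k|g|$ is bounded, $\gamma\ll(1-r^2)^{-k}$, and so the integrand is bounded outside any neighborhood of $X=0$. This justifies the unfolding. It also shows that restoring the discs around the points $w\neq\z$ changes the integral by $o(1)$ as $\varepsilon\to0$. The domain is then the annulus $\varepsilon<r<1$, where the integral over $\theta$ vanishes because $n<0$.
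\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(4) Differentiate \eqref{eqn:series} termwise, using \eqref{eqn:intertwine} and Lemma \ref{lem:seed}.

(1) By (4), the function $\PP_n^\z$ is harmonic, so it lies in $\sH_{2-2k}^\z$ by Lemma \ref{lem:series}. Now let $F\in\sH_{2-2k}$. It is bounded for large $y$, hence regular there by Lemma \ref{lem:local} (1). Its singularities therefore form finitely many orbits.

Let $\Gamma\z$ be one of them, and choose $\Phi$ as in Lemma \ref{lem:local} (1). Then
\[
F-\frac1{2\omega}\sum_{M\in\Gamma}\Phi|M
=\frac1{2\omega}\sum_{M\in\Gamma_\z}(F-\Phi)|M-\frac1{2\omega}\sum_{M\notin\Gamma_\z}\Phi|M
\]
is regular at $\z$, and by modularity on all of $\Gamma\z$. We have thus removed this orbit of singularities by subtracting a combination of the $\PP_n^\z$. Doing so for each orbit leaves a form $G\in\sH_{2-2k}$ without singularities. The $\Gamma$-invariant function $y^{1-k}|G|$ is bounded on the standard fundamental domain, hence on $\HH$. So $G=0$ by Lemma \ref{lem:local} (2), which proves both assertions.

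(2) and (3) By Lemmas \ref{lem:series} and \ref{lem:orth}, the form $\Psi_m$ lies in $S_{2k}$, $\EE$, or $\DD$ when $m\geq0$, $-2k<m<0$, or $m\leq-2k$, respectively. By (4), the operators therefore map $V_-$, $V_0$, and $V_+$ into the following spaces:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&V_-&V_0&V_+\\ \hline
\xi&S_{2k}&\EE&\DD\\
\cD&\DD&\EE&S_{2k}
\end{array}
\]
The sum $S_{2k}+\EE+\DD$ is direct. Indeed, principal parts from $\EE$ and $\DD$ involve disjoint sets of indices, and an element of either space without a pole is a cusp form orthogonal to itself.

Moreover, $\xi$ is injective on $V_0+V_+$, and $\cD$ is injective on $V_-+V_0$. This holds because, by (4) and Lemma \ref{lem:series} (3), the nonzero $\PP_n$ in these ranges are sent to forms with poles of distinct orders, namely $n+1$ under $\xi$ and $2k-1-n$ under $\cD$.

By (1), any $F\in\sH_{2-2k}^\z$ is a sum $F_-+F_0+F_+$ of elements of $V_-$, $V_0$, and $V_+$. By directness, $\xi(F)$ lies in $S_{2k}$, $\EE$, or $\DD$ if and only if $\xi$ annihilates $F-F_-$, $F-F_0$, or $F-F_+$, respectively. In the first case, injectivity gives $F=F_-$. In the other two, it shows that the sums $V_0+\ker\xi$ and $V_+\!+\ker\xi$ are direct. The argument for $\cD$ is the same, with $V_-$ and $V_+$ interchanged.
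\end{proof}

\section{Duality, residues, and the proof of Theorem \ref{thm:duality}}\label{sec:duality}

\subsection{Definition of the residue}
If $(z-\varrho)^NH$ is regular at $\varrho\in\HH$ for some $N$, we set
\[
\Res_\varrho(H):=\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|X_\varrho|=\varepsilon}H\,dz.
\]
Expand $H\,dz$ in the differentials $X_\varrho^a\,\ol{X_\varrho}^{\,b}\,dX_\varrho$ with $a\geq-N$ and $b\geq0$. Only the term $(a,b)=(-1,0)$ survives in the limit. So $\Res_\varrho(H)$ is the ordinary residue of the meromorphic function obtained from $H$ on replacing $\ol z$ by $\ol\varrho$. A change of variables gives $\Res_\varrho(H|_2M)=\Res_{M\varrho}(H)$.

\subsection{Proof of Theorem \ref{thm:duality}}
We first prove the duality for a single pair of seeds.

\begin{lemma}\label{lem:residue}
Let $m,n\in\N_0$, $w_1,w_2\in\HH$, and $H:=\varphi_{-m-1}^{w_2}\psi_{-n-1}^{w_1}$. Then $\Res_{w_1}(H)+\Res_{w_2}(H)=0$.
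\end{lemma}

\begin{proof}
By \eqref{eqn:negative}, the seed $\varphi_{-m-1}^{w_2}$ is a rational function of $z$ and $\ol z$. Replacing $\ol z$ by $\ol{w_1}$ in \eqref{eqn:negative} and in \eqref{eqn:key} gives two expressions for one rational function:
\[
R(z)=\cC_{-m-1}\frac{(z-\ol{w_2})^{h+m+1}}{(z-w_2)^{m+1}}+p(z)
=(2i\im(w_2))^{h+1}\int_z^{\ol{w_1}}\frac{(\tau-z)^h(\tau-\ol{w_2})^m}{(\tau-w_2)^{m+2k}}\,d\tau,
\]
where $p$ is a polynomial of degree at most $h$. The substitution in \eqref{eqn:key} is legitimate: the differential has just one pole on the sphere, hence no residue, so its integral is a rational function of the two endpoints.

The first expression shows that $R(z)=O(|z|^h)$ at infinity and that its only finite pole is $w_2$. The second shows that $R$ vanishes to order at least $h+1$ at $\ol{w_1}$. Therefore
\[
R(z)\,\psi_{-n-1}^{w_1}(z)=R(z)\,\frac{(z-\ol{w_1})^{n-h-1}}{(z-w_1)^{n+1}}
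\]
has no poles other than $w_1$ and $w_2$, and is $O(|z|^{-2})$ at infinity. Its residues thus sum to zero. The residue at $w_1$ is $\Res_{w_1}(H)$, so this vanishes if $w_1=w_2$. If $w_1\neq w_2$, then the residue at $w_2$ is $\Res_{w_2}(H)$, because replacing $\ol z$ by $\ol{w_2}$ instead of $\ol{w_1}$ changes only $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Put $\varphi:=\varphi_{-m-1}^{\z_2}$ and $\psi:=\psi_{-n-1}^{\z_1}$. By \eqref{eqn:move} and Lemma \ref{lem:residue}, every $M\in\Gamma$ satisfies
\[
\Res_{\z_1}\big((\varphi|M)\,\psi\big)
=-\Res_{M^{-1}\z_2}\big((\varphi|M)\,\psi\big)
=-\Res_{\z_2}\big(\varphi\,(\psi|M^{-1})\big).
\]
Lemma \ref{lem:series} (2) allows us to sum over $M$, and we obtain
\[
\Res_{\z_1}\left(\PP_{-m-1}^{\z_2}\,\psi\right)=-\Res_{\z_2}\left(\varphi\,\Psi_{-n-1}^{\z_1}\right).
\]
We evaluate both sides using $(z-\ol\z)^{-2}dz=dX_\z/(2iv)$. On the left, apply Lemma \ref{lem:modes} at $\z_1$ to $\cC_{-m-1}^{-1}\PP_{-m-1}^{\z_2}$. Its image under $\xi$ is a cusp form, so $a_n=0$, and the residue is
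\[
\frac{\cC_{-m-1}}{2iv_1}\lim_{r\to0}r^{-n}f_n(r)=\frac{\cC_{-m-1}}{2iv_1}\,c_{2-2k,\z_1}^{\z_2,+}(-m-1,n).
\]
On the right, replacing $\ol z$ by $\ol{\z_2}$ turns $\varphi$ into $\cC_{-m-1}(z-\ol{\z_2})^hX_{\z_2}^{-m-1}$, by \eqref{eqn:negative}. The residue there is therefore $\frac{\cC_{-m-1}}{2iv_2}\,c_{2k,\z_2}^{\z_1}(-n-1,m)$, and the theorem follows.
\end{proof}

\end{document}
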